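# Patience and coordination in complex environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can trial and error solve a complex problem? I study unrestricted repeated choice when policies map to outcomes through an unknown Brownian path. For every discount factor strictly between zero and one, an optimal decision maker tries a new policy in every period and yet, with probability one, stays bounded away from her favorite outcome. The same holds for an organization that runs several trials at once. Coordination can achieve what patience cannot. In a repeated beauty contest among short-lived players with a common favorite outcome, learning fails almost surely in every equilibrium if each player puts weight below one half on the others. If each puts weight at least one half, learning is almost surely complete in some equilibrium.

## 1 Introduction

Organizations learn what works by trying it. Think of the outlets of a chain that revise their marketing every season, or of hospitals that keep adjusting a clinical protocol. Each trial is paid for with current performance, and it is most informative about similar trials. Does an organization that cares about the future eventually find what it is looking for? Does the pressure to act like one's peers help or hinder the search?

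This paper answers both questions in the Brownian model of complexity. Callander (2011) introduces the model and studies short-lived agents, who settle on an outcome that is good enough. Dall'Ara (2026) adds a network of coordination motives, shows that complexity produces conformity, and asks whether uncertainty leads to innovation. That game is played once, so nobody learns. I repeat it, with a favorite outcome common to all players and public observation of every trial.

The first result concerns a forward-looking decision maker who can choose any policy at any date (Theorem 1). She never stops experimenting, however little she cares about the future. She also never succeeds, however patient she is: with probability one, her loss converges to a strictly positive limit. This happens although outcomes are observed without noise, the favorite outcome is known to be attainable, and a simple procedure approaches it at a finite total expected loss.

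The source of the failure is good luck. A trial that lands unexpectedly close to the favorite outcome leaves little to gain. If the path turns away on both sides of that trial, then leaving its neighborhood is no longer worth the cost. Brownian paths look alike at all scales, so this risk does not fade as the search closes in. The difficulty in the proof is that the optimal rule is not known, and a rule made of many timid trials could avoid lucky draws. I show that optimal behavior is incompatible with both the bold and the timid route to success.

The second result identifies when coordination removes the trap (Theorem 2). A player who stays out of a joint experiment still bears part of its risk, because she wants to match the others. If her total weight on the others is at least one half, then joining is safer than staying out, and short-lived players can sustain a search that succeeds with probability one. If all total weights are below one half, then every equilibrium fails with probability one. Hence, a decentralized organization can reach an outcome that optimal central management never approaches (Corollary 1).

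**Related literature.** Bardhi and Callander (2026) survey the Brownian framework. Its dynamic models obtain tractability by restricting either the horizon or the choices. Agents are short-lived in Callander (2011), Garfagnini and Strulovici (2016), and Callander and Matouschek (2019). Agents are long-lived but explore contiguously in Cetemen et al. (2023), Urgun and Yariv (2025), and Wong (2025). Malladi (2025) and Banchio and Malladi (2025) allow free choice and replace the prior with a worst-case criterion. Malladi et al. (2026) partially characterize search over a random walk with bounded steps. To my knowledge, Theorem 1 is the first result to determine whether search stops, and whether it succeeds, in Callander's model with an infinitely lived Bayesian agent and unrestricted choices.

Incomplete learning with positive probability is familiar since Rothschild (1974). Aghion et al. (1991) show that noiseless experimentation finds the optimum if payoffs are analytic, or smooth and quasiconcave, and that it can fail otherwise. My argument for perpetual experimentation is a Brownian version of their local experiments. Kaji et al. (2026) obtain almost-sure mislearning in a parametric model with noisy observations. Here, there is no noise, and the failure is due to the self-similarity of the environment.

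## 2 Model

There are $n\ge1$ players and dates $t=0,1,\dots$. The outcome of policy $p\in P=[0,\infty)$ is
$$X(p)=x_0+\mu p+B(p),$$
where $x_0>0>\mu$ and $B$ is a standard Brownian motion. A different variance parameter amounts to a change in the unit of policies. The path is drawn once and is not observed. The favorite outcome of every player is $0$, which the path attains almost surely.

At date $t$, player $i$ chooses a policy $p_{it}$, and the outcomes $\mathbf x_t=(X(p_{1t}),\dots,X(p_{nt}))$ become public. A *rule* is a measurable map from histories to policy profiles. The set $S_t$ of *known* policies consists of the status quo $0$ and the policies chosen before $t$. Other policies are *new*. Let
$$h_t=\min_{p\in S_t}|X(p)|,\qquad h_\infty=\lim_t h_t .$$
Learning is *complete* if $h_\infty=0$. This is a weak notion of success, because it only asks that some trials come arbitrarily close to the favorite outcome.

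I consider two ways of choosing a rule. In the first, players are short-lived and the loss of player $i$ is
$$\Big(x_i-\sum_j g_{ij}x_j\Big)^2,$$
where $g_{ij}\ge0$, $g_{ii}=0$, and $\gamma_i:=\sum_jg_{ij}<1$. A rule is an *equilibrium* if it selects a pure Nash equilibrium of the one-shot game at every history. The game at date $0$ is that of Dall'Ara (2026), with identical favorite outcomes.

In the second, a planner with discount factor $\delta\in(0,1)$ chooses all policies. A rule is *optimal* if it minimizes $E\sum_t\delta^tL(\mathbf x_t)$. Here $L$ is a quadratic form such that, for some positive weights $\alpha_i$ that sum to one,
$$L(\mathbf x)\ge\sum_i\alpha_ix_i^2,\quad\text{with equality if }x_1=\dots=x_n.\tag{1}$$
An example is the sum of adaptation and coordination losses, $\sum_i\alpha_ix_i^2+\sum_{i,j}w_{ij}(x_i-x_j)^2$ with $w_{ij}\ge0$. The case $n=1$ is Callander's problem with a forward-looking agent.

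**Analysis.** A *gap* is a connected component of $P\setminus S_t$. Given the history, $X$ consists of independent Brownian bridges on the bounded gaps and a Brownian motion with drift $\mu$ on the unbounded gap. The subscript $t$ on $E$ and $\Pr$ denotes conditioning on the history. Let $a_t(p)$ and $v_t(p)$ be the conditional mean and variance of $X(p)$, and define
$$c_t(p)=a_t(p)^2+v_t(p),\qquad r_t=\min_{p\in P}c_t(p)\le h_t^2 .$$

On a gap $(\ell,u)$, the mean is affine. The absolute value of its derivative is the *slope* of the gap. The covariance of the outcomes at $p\le q$ in the gap is $(p-\ell)(u-q)/(u-\ell)$, read as $p-\ell$ if $u=\infty$. Hence, if $d$ is the distance from $p$ to $S_t$, then for every policy $q$,
$$d/2\le v_t(p)\le d,\qquad 0\le\operatorname{Cov}_t(X(p),X(q))\le\min\{v_t(p),v_t(q)\}.\tag{2}$$
A gap is a *bracket* if $a_t$ vanishes in it. In any other gap, $a_t$ has a constant sign and $|a_t|$ is smallest at an endpoint, the *low* endpoint.

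**Proposition 1.** *There exist an equilibrium and an optimal rule.*

## 3 Forward-looking search

This section describes the long run under optimal behavior.

**Theorem 1.** *Let $\delta\in(0,1)$. Under every optimal rule, almost surely:*

1. *a new policy is chosen at every date;*
2. *$L(\mathbf x_t)\to h_\infty^2$, and $|X(p_{it})|\to h_\infty$ for every $i$;*
3. *$h_\infty>0$.*

*Moreover, $E(h_\infty^2)\le C(1-\delta)$ for a constant $C$ that depends only on $x_0$ and $\mu$.*

Neither extreme of patience is a guide to the discounted problem. A myopic agent eventually stops (Callander 2011). With any patience, a trial at a small distance $\rho$ from the best known policy has a cost of order $\rho$ and an option value of order $\sqrt\rho$, so no outcome is good enough. Without discounting, bisection has a finite total expected loss, so minimizing the total loss implies complete learning. With any discounting, the probability of complete learning is zero.

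Part 3 is the main claim. It rests on two results that do not use optimality. Say that a rule is *$K$-cautious*, for $K\ge1$, if $c_t(p_{it})\le Kr_t$ for all $i$ and $t$, almost surely. Optimal rules are cautious, because a costly enough trial is worse than repeating the myopically best policy forever. Measure the boldness of date $t$ by
$$\varepsilon_t=\max_i v_t(p_{it})/r_t .$$

**Proposition 2.** *Under a $K$-cautious rule, $\varepsilon_t\to0$ almost surely on the event that learning is complete.*

The reason is that every bold date carries a probability, bounded away from zero, of a lucky draw that traps the search forever. Success therefore requires trials whose variance is negligible relative to the current loss.

For the second result, let $z_t(q)=|a_t(q)|/\sqrt{v_t(q)}$. Given $\bar z$, a gap is *promising* if $z_t(q)\le\bar z$ at one of its points.

**Proposition 3.** *There exists $\bar z$, depending only on $n$, with the following property. Under any rule, almost surely on the event that learning is complete, a policy in a promising gap is chosen at infinitely many dates.*

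So a search cannot succeed by accumulating long shots. Together, the propositions say that a successful planner must keep taking timid steps in promising gaps. This is not optimal: a timid planner gains almost nothing over standing still, whereas a promising gap offers a gain proportional to the current loss.

## 4 Equilibrium learning

This section turns to short-lived players, who attach no value to information.

**Theorem 2.**

1. *If $\gamma_i<1/2$ for all $i$, then $h_\infty>0$ almost surely in every equilibrium.*
2. *If $\gamma_i\ge1/2$ for all $i$, then there exists an equilibrium in which all players choose the same policy $p_t$ at every date and $X(p_t)\to0$ almost surely.*

For intuition, suppose that the other players run a joint trial with mean zero and variance $v$. If player $i$ joins them, her expected loss is $(1-\gamma_i)^2v$. If she chooses a known policy, it is at least $\gamma_i^2v$, however good that policy is. When $\gamma_i\ge1/2$, a lucky past draw offers no refuge, and the trap disappears. At date $0$, this threshold is implicit in Corollary 2 of Dall'Ara (2026). Theorem 2 shows that it separates almost-sure failure from the possibility of almost-sure success.

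Part 1 covers every equilibrium, including those in which players split across policies. Weak coordination motives make all equilibria cautious, so Proposition 2 applies. The remaining step is that timid short-lived players do not cross a stretch of bad outcomes.

## 5 Centralization in organizations

Consider an organization with $n$ divisions, in which every row and every column of $(g_{ij})$ sums to $\gamma$. Let $\Lambda_t$ be the sum of the divisions' losses at date $t$. Under centralization, headquarters minimizes $E\sum_t\delta^t\Lambda_t$. Under decentralization, short-lived managers play an equilibrium.

**Corollary 1.** *Under centralization, for every $\delta\in(0,1)$, $\Lambda_t$ converges almost surely to a strictly positive limit. Under decentralization, there exists an equilibrium with $\Lambda_t\to0$ almost surely if and only if $\gamma\ge1/2$.*

The comparison concerns long-run performance. Headquarters does best by its own discounted criterion, and the equilibrium that learns is one of many. The role of conformity is to keep the organization experimenting at a scale that headquarters would abandon after a lucky draw.

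The results do not give the optimal rule in closed form, or the exact rate at which $h_\infty$ vanishes as $\delta\to1$. They also leave open the cases of distinct favorite outcomes and of long-lived strategic players.

## A Proofs

### A.1 Preliminaries

I discard the null event that some known outcome is zero, so $r_t>0$. At a fixed date $t$, write $Y=X-a_t$. Lévy's zero–one law states that $\Pr_t(A)\to1_A$ almost surely for every event $A$ determined by the infinite history. More generally, if bounded random variables $Z_t$ converge almost surely to a limit determined by the infinite history, then $E_tZ_t$ converges almost surely to that limit (Durrett 2019, Section 4.6).

Consider a bracket of width $w$ and slope $\kappa$, in which $a_t$ vanishes at $p^0$, and let $e$ be an endpoint. Because $r_t\le v_t(p^0)$,
$$w\ge4r_t,\qquad \kappa\le|X(e)|/r_t.\tag{3}$$
If $p$ lies between $e$ and $p^0$, then concavity of $v_t$ on the gap gives
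$$1-\frac{|a_t(p)|}{|X(e)|}=\frac{|p-e|}{|p^0-e|}\le\frac{v_t(p)}{v_t(p^0)}\le\frac{v_t(p)}{r_t}.\tag{4}$$
If the bracket is unbounded and $p\ge p^0$, then $v_t(p)\ge r_t$.

Suppose that $\varepsilon_t\le1/2$. Every chosen policy $p$ then has a *base* $e\in S_t$, defined as follows. In a bracket, $e$ is the endpoint on the same side of $p^0$ as $p$. In another gap, $e$ is the low endpoint. If $p$ is known, then $e=p$. In all cases, $a_t(p)$ has the sign of $X(e)$, and
$$|a_t(p)|\ge(1-\varepsilon_t)|X(e)|\ge(1-\varepsilon_t)h_t.\tag{5}$$
In a bracket, (4) also shows that $e$ is the nearest endpoint, so $|p-e|\le2\varepsilon_tr_t$. If the rule is $K$-cautious, then (5) implies
$$r_t\ge h_t^2/(4K),\qquad|X(e)|\le2\sqrt K\,h_t.\tag{6}$$

**Lemma A.1.** *For all $m,M,\xi>0$ there exists $\pi>0$ such that the following holds at every history. Let $U$ be a compact set contained in the $M$-neighborhood of a set of at most $m$ known policies. Let $\psi$ be a Lipschitz function that vanishes on $S_t$ and has $\int(\psi')^2\le M$. Then $\Pr_t(|Y-\psi|\le\xi\text{ on }U)\ge\pi$.*

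*Proof.* The process $Y$ has the law of $W-\tilde W$, where $W$ is a standard Brownian motion and $\tilde W$ is its conditional mean given its values on the fixed set $S_t$. The processes $W-\tilde W$ and $\tilde W$ are independent.

The $M$-neighborhood is a disjoint union of at most $m$ intervals. Each has length at most $2mM$ and contains a known policy $e_j$. On the $j$th interval, $W-W(e_j)=(W-\tilde W)+(\tilde W-W(e_j))$. Adding an independent process to a centered Gaussian process cannot raise the probability of a symmetric convex set (Anderson 1955). Thus, $\Pr_t(|Y|\le\xi\text{ on }U)$ is at least the $m$th power of the probability that $W$ oscillates by at most $\xi$ on $[0,2mM]$, which is positive.

By the Cameron–Martin formula and Jensen's inequality, shifting a symmetric set by $\psi$ multiplies its probability by at least $e^{-M/2}$. ∎

### A.2 Proof of Proposition 2

Fix $\eta\in(0,1/2]$. By Lévy's law, it suffices to bound $\Pr_t(h_\infty>0)$ away from zero over all histories with $\varepsilon_t\ge\eta$.

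Let $Q$ be the set of policies chosen at $t$, and let $d(q)$ be the distance from $q$ to $S_t$. Define the *steepness* $s_t$ as $\sqrt{r_t}$ times the largest slope of a bracket that meets $Q$, or as $0$ if there is no such bracket. Steepness is invariant under Brownian scaling, and all bounds below are uniform in $\mu$ and in the history. So assume that $r_t=1$. Then $c_t\ge1$ everywhere, and every $p\in Q$ has $|a_t(p)|\le\sqrt K$ and $d(p)\le2K$.

*Step 1: for every $\bar s$ there exists $\pi>0$ such that $\varepsilon_t\ge\eta$ and $s_t\le\bar s$ imply $\Pr_t(h_\infty>0)\ge\pi$.*

Choose $\lambda\in\{\eta/2,\eta/4,\dots,\eta/2^{n+1}\}$ so that no $p\in Q$ has $d(p)\in(\lambda/2,\lambda)$. Call $p\in Q$ *far* if $d(p)\ge\lambda$, and *near* otherwise. Some policy is far, because $\varepsilon_t\ge\eta$. Let $\rho(q)$ be the distance from $q$ to the nearest far policy, and let $U=\{\rho\le\lambda/4\}$. Note that $d\ge3\lambda/4$ on $U$. In this step, $C$ denotes constants that depend only on $K,n,\eta,\bar s$.

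A gap that contains a far policy has slope at most $C$. For a bracket, the slope is at most $\bar s$. In another gap, it is at most $\sqrt K/\lambda$, because $|a_t|$ grows linearly from the low endpoint. Hence, $|a_t|\le C$ on $\{\rho\le3\lambda/8\}$.

For a small $\xi>0$, let $f=\xi+\min\{1,8\rho/\lambda\}$, and consider the event
$$F=\{|X-f|\le\xi/2\text{ on }U,\ \text{ and }|Y|\le\xi/2\text{ at every near policy}\}.$$
Apply Lemma A.1 to the set $U\cup Q$, with $\psi$ equal to $f-a_t$ times a cutoff that is $1$ on $U$ and $0$ outside $\{\rho\le3\lambda/8\}$. This bounds $\Pr_t(F)$ below by a positive constant that depends only on $\xi,K,n,\eta,\bar s$.

On $F$, we have $h_{t+1}\le3\xi/2$. So every policy $q$ chosen at a date $t'>t$ has $c_{t'}(q)\le3K\xi^2$. I claim that all these policies lie in $U$ if $\xi$ is small.

Otherwise, take the first date $t'$ at which some $q\notin U$ is chosen. By (2), the nearest known policy $e$ is within $6K\xi^2$ of $q$. Let $e'$ be the other endpoint of the gap of $q$, if there is one. The difference $a_{t'}(q)-a_t(q)$ interpolates linearly between $Y(e)$ and $Y(e')$, and equals $Y(e)$ if there is no $e'$. Known policies outside $U$ have $d\le\lambda/2$ and $|Y|\le\xi/2$, and those in $U$ have $|Y|\le C$. There are two cases.

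- Suppose that $e\notin U$. Then $v_t(q)\le\lambda\le1/4$, so $|a_t(q)|\ge\sqrt3/2$. If $e'\in U$, then $|e-e'|\ge\lambda/4$. Whether or not $e'\in U$, it follows that $|a_{t'}(q)|\ge\sqrt3/2-\xi/2-C\xi^2$.
- Suppose that $e\in U$. Every point of $U$ within $\lambda/8$ of $q$ has $\rho\ge\lambda/8$, and so has outcome at least $1$. This applies to $e$. If $|e'-q|\le\lambda/8$, then $d(e')>\lambda/2$, so $e'\in U$ and $a_{t'}(q)\ge1$. Otherwise, the gap of $q$ has width at least $\lambda/8$. Its slope is then at most $C$, and $a_{t'}(q)\ge1-C\xi^2$.

For small $\xi$, both cases give $c_{t'}(q)\ge1/4>3K\xi^2$, a contradiction. Outcomes are at least $\xi/2$ on $U$, and at least $1/2$ in absolute value at near policies. Therefore, $h_\infty\ge\xi/2$ on $F$.

*Step 2: there exist constants $\bar s$ and $C_0$, depending only on $K$ and $n$, such that $s_t>\bar s$ implies*
$$\Pr\nolimits_t\big(\varepsilon_{t+1}\ge1/2\text{ and }s_{t+1}\le s_t/2\big)\ge1-C_0s_t^{-1/10}.$$

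Let $s=s_t$ and $b=s^{1/10}\ge2$. Consider the event on which, for every $p\in Q$,
$$|X(p)|\ge1/b\quad\text{and}\quad|Y(p)-Y(p')|\le b\sqrt{|p-p'|},$$
where $p'$ ranges over $Q$ and the endpoints of the gap of $p$. Because $c_t(p)\ge1$, the density of a new outcome is bounded on $[-1/2,1/2]$ by an absolute constant. The variance of $Y(p)-Y(p')$ is at most $|p-p'|$. So the event has probability at least $1-C_0/b$. Assume that it occurs.

Then $h_{t+1}\ge1/b$, and $|a_{t+1}-a_t|\le b\sqrt{2K}$ everywhere. Take the bracket of slope $s$ and a chosen policy $p$ in it, so that $|p-p^0|\le\sqrt K/s$. At the points $p^0\pm2b\sqrt{2K}/s$, or at the endpoints of the bracket if these are closer, $a_{t+1}$ has the sign of $a_t$. So $a_{t+1}$ vanishes within $4b\sqrt K/s$ of $p$, and
$$r_{t+1}\le4\sqrt K\,s^{-9/10}.$$
For large $s$, this gives $Kr_{t+1}\le h_{t+1}^2/4$ and $Kr_{t+1}<1$. Every policy chosen at $t+1$ thus has $|a_{t+1}|\le h_{t+1}/2$. It lies in a bracket, and its variance is at least $r_{t+1}/2$ by (4). Hence, $\varepsilon_{t+1}\ge1/2$.

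Let $J'$ be such a bracket, with slope $\kappa'$. It lies in a date-$t$ gap $J$ that meets $Q$, because $c_{t+1}\ge1$ in the other gaps. The slope $\kappa$ of $J$ is at most $s$. If $J$ is a bracket, this holds by definition. Otherwise, some $p\in Q\cap J$ has an outcome of the opposite sign to $a_t(p)$. With $x$ the distance from $p$ to the low endpoint,
$$2\sqrt{\kappa x}\le1+\kappa x\le|a_t(p)|\le|Y(p)|\le b\sqrt x,$$
so $\kappa\le b^2/4\le s$.

If $J'$ is unbounded, then $\kappa'=\kappa$. If it has finite width $w$, then $\kappa'\le s+b/\sqrt w$ and $\kappa'w\ge2/b$. Thus,
$$\kappa'\le s+\sqrt{b^3\kappa'/2}\le s+\kappa'/2+b^3/4 .$$
In either case $\kappa'\le3s$. Therefore, $s_{t+1}\le3s\sqrt{r_{t+1}}\le6K^{1/4}s^{11/20}$, which is at most $s/2$ for large $s$.

*Step 3.* Take $\bar s$ as in Step 2, large enough that $C_0\bar s^{-1/10}<1$, and take $\pi$ from Step 1. By induction on $m$, the conditions $\varepsilon_t\ge\eta$ and $s_t\le2^m\bar s$ imply
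$$\Pr\nolimits_t(h_\infty>0)\ge\pi\prod_{j=0}^{m-1}\big(1-C_0(2^j\bar s)^{-1/10}\big).$$
The infinite product is positive. ∎

### A.3 Proof of Proposition 3

Let $\theta=1/200$, and define
$$\phi_t(q)=v_t(q)^{-5/4}e^{-\theta z_t(q)^2/2},\qquad\Phi_t=\int_{P\setminus S_t}\phi_t(q)\,dq .$$
The integral is finite because known outcomes are nonzero. I show that $\Phi_t$ is a supermartingale while no promising gap is chosen, and that it is then unbounded if learning is complete.

*Step 1: coordinates.* Consider a gap $(\ell,u)$ that is not a bracket, and drop the date subscript. Put $\tau=\log\frac{q-\ell}{u-q}$, or $\tau=\log(q-\ell)$ if $u=\infty$. This is the classical change of variables that makes $Y/\sqrt v$ an Ornstein–Uhlenbeck process: the correlation between two outcomes is $e^{-|\tau-\tau'|/2}$.

We have $dq=v\,d\tau$ and $z=A_1e^{-\tau/2}+A_2e^{\tau/2}$. If the gap has finite width $w$, then $A_1=|X(\ell)|/\sqrt w$ and $A_2=|X(u)|/\sqrt w$. Otherwise, $A_1=|X(\ell)|$ and $A_2=|\mu|$. Both $\log v$ and $\log z^2$ are $1$-Lipschitz in $\tau$. So, for every point $p$ of the gap,
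$$\int_{|\tau-\tau(p)|<1/4}\phi_t\,dq\ \ge\ \tfrac13\,v(p)^{-1/4}e^{-\frac23\theta z(p)^2}.\tag{7}$$

*Step 2: if a gap is not promising and $\bar z$ is large, then $E_t\int\phi_{t+1}\le\int\phi_t$ over that gap.*

Suppose that the gap contains chosen policies, since otherwise nothing changes. Let $\rho(q)=v_{t+1}(q)/v_t(q)$ and $\lambda=\rho+\theta(1-\rho)$. The mean $a_{t+1}(q)$ is normal with mean $a_t(q)$ and variance $(1-\rho)v_t(q)$. A Gaussian integral gives
$$E_t\phi_{t+1}=v^{-5/4}\rho^{-3/4}\lambda^{-1/2}e^{-\theta z^2/(2\lambda)}.\tag{8}$$
Let $D\le D'\le\infty$ be the $\tau$-distances from $q$ to the nearest chosen policies on its two sides within the gap. Then $\rho=(1-e^{-D})(1-e^{-D'})/(1-e^{-D-D'})$, so
$$(1-e^{-D})/2\le\rho\le1-e^{-D}.$$

Where $D\ge1/4$, we have $\rho\ge1/10$. Using $\lambda\ge\rho$ and $1/\lambda-1\ge(1-\theta)(1-\rho)$ in (8),
$$E_t\phi_{t+1}/\phi_t\le\exp\Big((1-\rho)\big(13-\tfrac12\theta(1-\theta)\bar z^2\big)\Big),$$
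which is at most $1$ for large $\bar z$.

Where $D<1/4$, we have $\rho\ge D/3$ and $\theta\le\lambda\le1/4$. Consider the part of this region whose nearest chosen policy is $p$. Since $D^{-3/4}$ is integrable, the integral of (8) over that part is at most $Cv(p)^{-1/4}e^{-\frac32\theta z(p)^2}$ for an absolute constant $C$. By (7), this is at most $3Ce^{-\frac56\theta\bar z^2}$ times the integral of $\phi_t$ over the whole region. Summing over at most $n$ chosen policies proves the claim for large $\bar z$.

*Step 3.* Start the process $\Phi_t$ at any date and stop it at the first date at which a promising gap is chosen. By Step 2, it is a nonnegative supermartingale conditionally on the starting history, and so it is almost surely bounded. Thus, $\sup_t\Phi_t<\infty$ almost surely on the event that promising gaps are chosen finitely often.

Suppose that learning is complete on this event. Because $X(p)\to-\infty$, the known policies accumulate at a zero $p^*$ of $X$, which is never known. The gap of $p^*$ is chosen infinitely often, and the distance $d$ from $p^*$ to $S_t$ tends to zero.

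By Lévy's modulus of continuity (Mörters and Peres 2010, Chapter 1), $|X(q)|\le2\sqrt{x\log(1/x)}$ whenever $x=|q-p^*|$ is small. The nearest endpoint therefore contributes at most $2\sqrt{d\log(1/d)}$ to $|a_t(p^*)|$. The other endpoint, at distance $d'\ge d$, has weight at most $d/d'$. It contributes at most the same amount if $d'$ is small, and $O(d)$ otherwise. In the unbounded gap, the drift contributes $O(d)$.

So eventually $|a_t(p^*)|\le5\sqrt{d\log(1/d)}$ and $z_t(p^*)^2\le50\log(1/d)$. At the late dates at which the gap of $p^*$ is chosen, it is not promising, and (7) gives $\Phi_t\ge\frac13d^{-1/4+1/6}$. This bound tends to infinity, a contradiction. ∎

### A.4 Proof of Theorem 1

Let $H=1/(1-\delta)$, and let $V_t$ be the minimal expected discounted loss from date $t$ on. It depends only on the known policies and their outcomes, and an optimal rule attains it almost surely. Assigning a minimizer of $c_t$ to all players forever shows that
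$$V_t\le Hr_t\le Hh_t^2 .$$
By (1), $\alpha_ic_t(p_{it})\le V_t$. So an optimal rule is $K$-cautious with $K=H/\min_i\alpha_i$.

**Lemma A.2.** *For every $M\ge1$ there exists $\beta>0$ such that the following holds. If a known policy $e$ with $|X(e)|=y$ is an endpoint of a gap of width at least $y^2/M$ and slope at most $M/y$, then $V_t\le(H-\beta)y^2$.*

*Proof.* Let all players choose the policy $q$ in the gap at distance $\rho y^2$ from $e$, with $\rho\le1/(4M^2)$. Afterwards, let them choose the better of $q$ and $e$ forever. Then $X(q)/X(e)=1+Z$, where $Z$ is normal with $|EZ|\le M\rho$ and variance in $[\rho/2,\rho]$.

The event $-2\sqrt\rho\le Z\le-\sqrt\rho$ has probability at least an absolute constant $\pi_0>0$, and on it $(1+Z)^2\le1-\sqrt\rho$. Hence,
$$V_t/y^2\le E(1+Z)^2+(H-1)E\min\{1,(1+Z)^2\}\le H+4M\rho-(H-1)\pi_0\sqrt\rho .$$
Choose $\rho$ small. ∎

*Part 1.* At every history, the best known policy satisfies the hypothesis of Lemma A.2 for some $M$. So $V_t<Hh_t^2$. If it were optimal to choose only known policies, then information would not change and $V_t\ge h_t^2+\delta V_t$. This gives $V_t\ge Hh_t^2$, a contradiction.

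*Part 2.* By (1), $D_t:=L(\mathbf x_t)-h_{t+1}^2\ge0$. Therefore,
$$Hh_t^2\ge V_t\ge E_tD_t+\sum_{j\ge0}\delta^jE_th_{t+j+1}^2 .$$
Taking expectations and summing over $t$,
$$\sum_tE(D_t)\le\sum_{j\ge0}\delta^j\sum_tE(h_t^2-h_{t+j+1}^2)\le\sum_{j\ge0}\delta^j(j+1)x_0^2<\infty .$$
So $D_t\to0$ almost surely. The claim follows because $0\le\alpha_i(X(p_{it})^2-h_{t+1}^2)\le D_t$.

*Part 3.* Let $\zeta_t=E_t(1-h_{t+1}^2/h_t^2)\in[0,1]$. For every $j\ge0$,
$$E_t(1-h_{t+j+1}^2/h_t^2)\le\sum_{k=0}^jE_t\zeta_{t+k}\le(j+1)E_t\sup_{t'\ge t}\zeta_{t'} .$$
Bounding the loss at each later date $t+j$ below by $h_{t+j+1}^2$ gives
$$H\ge\frac{V_t}{h_t^2}\ge\sum_i\alpha_i\frac{c_t(p_{it})}{h_t^2}+H-1-H^2E_t\sup_{t'\ge t}\zeta_{t'}.\tag{9}$$

Now work on the event that learning is complete, up to null sets. By Proposition 2, $\varepsilon_t\to0$. By (5), eventually
$$h_{t+1}\ge(1-\varepsilon_t)h_t-\sum_i|Y(p_{it})|,$$
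so $\zeta_t\le2(\varepsilon_t+n\sqrt{\varepsilon_t})\to0$. By the general form of Lévy's law, the last term of (9) tends to zero.

By (5), $\liminf c_t(p_{it})/h_t^2\ge1$ for every $i$. Thus, (9) implies that $V_t/h_t^2\to H$ and that $c_t(p_{it})/h_t^2\to1$ for every $i$. By (5) again, the bases $e$ of the chosen policies satisfy $|X(e)|/h_t\to1$.

By Proposition 3, infinitely often a chosen policy lies in a promising gap. Let $w$ and $\kappa$ be the width and slope of that gap, let $e$ be the base, and let $y=|X(e)|$.

- If the gap is a bracket, then $r_t\ge y^2/(16K^2)$ by (6). So (3) gives $w\ge y^2/(4K^2)$ and $\kappa\le16K^2/y$.
- Otherwise, in the notation of Section A.3, $\bar z^2\ge\min z_t^2=4A_1A_2=4(y^2/w+\kappa y)$. So $w\ge4y^2/\bar z^2$ and $\kappa\le\bar z^2/(4y)$.

In both cases Lemma A.2 applies with a fixed $M$. Hence, $\liminf V_t/h_t^2\le H-\beta$, which contradicts $V_t/h_t^2\to H$. Complete learning has probability zero.

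Finally, $H\,E(h_\infty^2)\le V_0$, and $V_0$ is bounded uniformly in $\delta$ by Lemma B.1. ∎

### A.5 Proof of Theorem 2

*Part 1.* Let $\gamma=\max_i\gamma_i<1/2$, and fix an equilibrium. At a given date, let $T_i=\sum_jg_{ij}X(p_{jt})$.

*Step 1: the equilibrium is cautious.* Let $\|\cdot\|$ be the conditional $L^2$ norm. Player $i$ can deviate to a minimizer of $c_t$, so $\|X(p_{it})-T_i\|\le\sqrt{r_t}+\|T_i\|$. Therefore,
$$\|X(p_{it})\|\le\sqrt{r_t}+2\gamma\max_j\|X(p_{jt})\| .$$
The rule is $K$-cautious with $K=(1-2\gamma)^{-2}$.

*Step 2: new policies are chosen only in brackets.* Let $h^+$ be the smallest positive known outcome, and let $m_i=E_tT_i$. By (2),
$$\operatorname{Var}_t(X(p_{it})-T_i)\ge(1-2\gamma)v_t(p_{it})+\operatorname{Var}_tT_i .$$
A deviation to the policy with outcome $h^+$ is not profitable, so
$$(a_t(p_{it})-m_i)^2+(1-2\gamma)v_t(p_{it})\le(h^+-m_i)^2.\tag{10}$$
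Suppose that the largest mean $a^*$ of a chosen policy exceeds $h^+$. The player who chooses it has $m_i\le\gamma a^*<a^*/2$, which violates (10). So all means are at most $h^+$, and $m_i<h^+/2$ for every $i$. Then (10) gives $a_t(p_{it})<h^+$ whenever $p_{it}$ is new. The same argument applies to negative outcomes, if any is known.

Thus, the mean of a new chosen policy is smaller in absolute value than every known outcome of the same sign. Such a policy lies in a bracket. If $\varepsilon_t\le1/2$, then by (5) its base $e$ satisfies
$$|X(e)|<2|X(e')|\quad\text{for every known }e'\text{ whose outcome has the sign of }X(e).\tag{11}$$

*Step 3: boundedly many brackets matter.* Call a bracket *live* if $c_t\le Kh_t^2$ at one of its points, and let $N_t$ be the number of live brackets. A gap that is not a live bracket is never chosen again.

Let $\bar\varepsilon=1/(16K^2)$, and suppose that $\varepsilon_t,\varepsilon_{t+1}\le\bar\varepsilon$. If every outcome at date $t$ has the sign of its mean, then each bracket contains exactly one bracket afterwards, so $N_{t+1}\le N_t$. Otherwise, $a_{t+1}$ vanishes between some chosen policy and its base, so $r_{t+1}\le2\bar\varepsilon r_t$. By (6),
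$$Kh_{t+1}^2\le4K^2r_{t+1}<r_t .$$
Only the gaps created at date $t$ can then be live, so $N_{t+1}\le2n$.

By Proposition 2, complete learning is therefore covered, up to a null set, by countably many events of the form
$$A=\{h_\infty=0,\ \text{ and }\varepsilon_t\le\bar\varepsilon,\ N_t\le N\text{ for all }t\ge t_0\}.$$

*Step 4: each such event is null.* Take $t\ge t_0$ with $\varepsilon_t\le\bar\varepsilon$ and $N_t\le N$, and rescale so that $h_t=1$. Call an endpoint $e$ of a live bracket *active* if $|X(e)|\le2\sqrt K$. By (3) and (6), every bracket has width at least $1/K$, and a bracket with an active endpoint has slope at most $8K^{3/2}$.

Let $\omega=1/(4K)$. For each live bracket and each of its active endpoints $e$, let $I_e$ be the closed interval of length $\omega$ that starts at $e$ and extends into the bracket. Let $F$ be the event that, for all these intervals,
$$X/X(e)\ge1/2\text{ on }I_e,\qquad X/X(e)\ge2\text{ on the half of }I_e\text{ away from }e .$$
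Apply Lemma A.1 with tolerance $1/2$. Choose $\psi$ so that $a_t(q)+\psi(q)=X(e)(1+4|q-e|/\omega)$ on $I_e$, and let $\psi$ return linearly to zero over a further distance $\omega$. This gives $\Pr_t(F)\ge\pi$ for some $\pi>0$ that depends only on $K$ and $N$.

I claim that, on $F\cap A$, every new policy chosen from date $t$ on lies in one of the intervals $I_e$. Argue by induction on the date. The policy lies in a bracket that is live at $t$. By (6) and the induction hypothesis, its base is an active endpoint or a point of some $I_e$. By (11), the base is in the half of $I_e$ next to $e$. The policy is within $2\bar\varepsilon\le\omega/2$ of its base, so it belongs to $I_e$.

The claim gives $h_\infty\ge1/2$, so $F\cap A$ is null. Hence, on $A$, we have $\Pr_t(A)\le1-\pi$ for all $t\ge t_0$. By Lévy's law, $\Pr(A)=0$.

*Part 2.* At every history, let all players choose the smallest zero $p$ of $a_t$. A zero exists because $a_t(0)>0$ and $a_t(q)\to-\infty$. Let $\sigma_{pq}$ be the conditional covariance of $X(p)$ and $X(q)$. A deviation of player $i$ to $q$ raises her expected loss by
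$$a_t(q)^2+\big(v_t(q)-\sigma_{pq}\big)+(2\gamma_i-1)\big(v_t(p)-\sigma_{pq}\big).$$
This is nonnegative by (2), so the rule is an equilibrium.

The rule is the classical method of false position. Until a negative outcome is observed, each trial is negative with probability $1/2$. So almost surely a bounded bracket forms. From then on, the chosen brackets $(\ell_t,u_t)$ are nested, with $X(\ell_t)>0>X(u_t)$, and their endpoints converge to some $\ell\le u$.

Each $p_t$ is an endpoint of the next bracket, so the limit points of $(p_t)$ belong to $\{\ell,u\}$. If $\ell=u$, then $X(\ell)=0$ by continuity. Suppose that $\ell<u$ and that a subsequence converges to $\ell$. Along it,
$$\frac{X(\ell_t)}{X(\ell_t)-X(u_t)}=\frac{p_t-\ell_t}{u_t-\ell_t}\to0,$$
so $X(\ell)=0$. The case of $u$ is symmetric. Every limit point is a zero of $X$, so $X(p_t)\to0$. ∎

### A.6 Proof of Corollary 1

The matrix $\mathbf G=(g_{ij})$ has Euclidean operator norm at most $\gamma$. So $|\mathbf x-\mathbf G\mathbf x|^2\ge(1-\gamma)^2|\mathbf x|^2$, with equality if all coordinates of $\mathbf x$ agree. The sum of the losses, divided by $n(1-\gamma)^2$, thus satisfies (1) with $\alpha_i=1/n$. The first claim follows from Theorem 1. The second follows from Theorem 2, because $\Lambda_t\ge n(1-\gamma)^2h_\infty^2$ under every rule. ∎

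## B Supplemental appendix

*Proof of Proposition 1.* Up to terms that do not depend on her choice, the expected loss of player $i$ is
$$(1-\gamma_i)c_t(p_{it})+\sum_jg_{ij}E_t\big(X(p_{it})-X(p_{jt})\big)^2 .$$
So it is an equilibrium for all players to choose the smallest minimizer of $c_t$.

For the planner, I use Theorem 2 of Feinberg et al. (2012). It states that a discounted Markov decision problem on Borel spaces satisfies the optimality equation and has a stationary optimal policy under three conditions:

- the cost is lower semicontinuous and bounded below;
- along any convergent sequence of states, every sequence of actions with bounded costs has a limit point;
- the transition law is weakly continuous.

Take as states the finite lists of policy–outcome pairs, starting with $(0,x_0)$, in which equal policies have equal outcomes. Conditional means and covariances are jointly continuous in the list and in the policies. So the expected loss is continuous and nonnegative, and the Gaussian transition law is weakly continuous. The second condition holds because the expected loss is at least $\alpha_i(p_{it}-\max S_t)$ for every $i$. ∎

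**Lemma B.1.** *There exists a rule with $E\sum_tL(\mathbf x_t)<\infty$, and this sum depends only on $x_0$ and $\mu$.*

*Proof.* Let all players choose $1,2,\dots$ until the first negative outcome, and then bisect the bracket repeatedly. The probability that $X(j)>0$ decays exponentially in $j$. By the Cauchy–Schwarz inequality, the first phase has a finite expected loss, and the outcomes at the ends of the first bounded bracket have finite second moments.

Let $\Delta_k$ be the absolute difference between the outcomes at the ends of the bracket of width $2^{-k}$. The outcome at the midpoint has variance $2^{-k}/4$ and a mean of absolute value at most $\Delta_k/2$. Moreover, $\Delta_{k+1}\le\Delta_k/2+|Y|$, with $Y$ evaluated at the midpoint. So $E\Delta_{k+1}^2\le(E\Delta_k^2+2^{-k})/2$. It follows that $\sum_kE\Delta_k^2<\infty$, and the second phase has a finite expected loss too. ∎
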